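\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\triv}{\mathsf{1}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\PR}{\mathcal{P}^{\R}}
\newcommand{\PH}{\mathcal{P}^{\bbH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

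\begin{document}

\title[Duality between $\GL(n,\R)$ and the degenerate affine Hecke algebra]
{A short proof of the duality between $\GL(n,\R)$ and the degenerate
affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof that the Ciubotaru--Trapa functor
$F_{n,k}$ takes an irreducible Harish-Chandra module for $\GL(n,\R)$ of
level at least $k$ to an irreducible Hecke algebra module or to zero, and
we identify the image. The proof needs only the two Langlands
classifications, and it works for every $k$. For $k=n$ we obtain a
bijection of irreducible modules once the infinitesimal and central
characters are required to agree. We show that this requirement cannot be
omitted.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

In this paper, we give a new proof of the main theorem of Ciubotaru and
Trapa \cite{CT}. Their theorem concerns the exact functor
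\[
F_{n,k}(X)=\bigl((X\otimes\sgn)\otimes V^{\otimes k}\bigr)^{O(n)}
\]
from Harish-Chandra modules for $\GL(n,\R)$ to finite-dimensional modules
for the degenerate affine Hecke algebra $\bbH_k$. Here $V=\C^n$, and $\sgn$
is the sign of the determinant. The behavior of $F_{n,k}$ on an irreducible
module is governed by its level, a nonnegative integer read off from the
Langlands parameter (Section \ref{ssec:real}).

\begin{theorem}
\label{t:intro}
Fix $n\geq1$ and $k\geq0$.
\begin{enumerate}
\item Let $X$ be an irreducible Harish-Chandra module for $\GL(n,\R)$. Then
$F_{n,k}(X)$ is irreducible if $X$ has level $k$, and zero if $X$ has level
greater than $k$.
\item An irreducible $X$ of level $k$ is determined by $F_{n,k}(X)$ and the
infinitesimal character of $X$.
\item Every irreducible $\bbH_n$-module $M$ is isomorphic to $F_{n,n}(X)$
for exactly one irreducible $X$ of level $n$ whose infinitesimal character
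is the central character of $M$.
\end{enumerate}
\end{theorem}

For $k=n$ this is \cite[Theorem 1.1]{CT}, with one necessary correction.
That theorem asserts a bijection between \emph{all} irreducible modules of
level $n$ and the irreducible $\bbH_n$-modules. Read literally, this is
false for $n\geq3$: the map is onto, but infinitely many modules go to the
Steinberg module (Example \ref{ex:fiber}). The argument in
\cite[Section 4]{CT} fixes one weight to serve as both infinitesimal and
central character, and (3) is the bijection with that convention made
explicit. We also prove the formula of \cite[Corollary 4.2]{CT} for the
parameter of the image, now for all $k$ (Theorem \ref{t:irr}).

The proof has three steps. In Section \ref{s:ind}, evaluation at the
identity shows that $F_{n,k}$ takes a product of relative discrete series
of total level $k$, in any order, to the corresponding product of Steinberg
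modules, and that it kills products of higher level. Next, an irreducible
$X$ is a quotient of one such product and a submodule of the reversed one.
By exactness the same holds for its image, which is therefore irreducible
or zero (Lemma \ref{l:two}). Finally, an induction on $k$ shows that the
image is not zero when $X$ has level $k$. For this last step it is
essential to consider all the functors $F_{n,k}$ together.

The proof in \cite{CT} is geometric. It expresses the irreducible
characters on both sides through intersection homology, compares the
singularities of two spaces of Langlands parameters, and ends with a
combinatorial matching of parameters, which is only sketched there. (For
later work on such comparisons, see \cite{BT} and \cite{DHXZ}.) None of
this is needed here.

The closest earlier argument is that of Suzuki \cite[Section 4]{Su}, who
removed the Kazhdan--Lusztig formulas from the analogous theorem of
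Arakawa and Suzuki \cite{AS} for category $\mathcal O$. He obtains
irreducibility by transporting contravariant forms through the functor. He
obtains nonvanishing by asking which constituent of a Verma module accounts
for a given simple module, and then using the Bruhat order. We follow his
plan, but the familiar comparison of a Langlands quotient with a Langlands
submodule replaces the forms, and the induction on $k$ replaces the Bruhat
order. We do not need the theory of lowest $K$-types either. For
$\GL(n,\C)$, Chan and Wong \cite{CW} have constructed a similar functor and
proved that it respects parabolic induction and irreducibility. The
statement of Theorem \ref{t:ind} is due to Ciubotaru and Trapa
\cite[Theorem 3.5, Remark 3.6]{CT}. We prove it in full by a shorter form
of their calculation, keeping their use of Frobenius reciprocity and their
device of trading $E_{ij}$ for $E_{ij}-E_{ji}$.

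\section{The Langlands classifications for $\GL(n,\R)$ and $\bbH_k$}
\label{s:class}

This section fixes notation and states the two classical theorems on which
the proof rests.

\subsection{Parameters for $\GL(n,\R)$}
\label{ssec:real}
The relative discrete series of $\GL(1,\R)$ are the characters
$\delta(\varepsilon,\nu)=\varepsilon\otimes|\cdot|^\nu$, with
$\varepsilon\in\{\triv,\sgn\}$ and $\nu\in\C$. Those of $\GL(2,\R)$ are the
modules $\delta(l,\nu)=D_l\otimes|\det|^\nu$, with $l\geq2$ an integer.
Here positive scalars act trivially on $D_l$, and its $\SO(2)$-weights are
$\pm l,\pm(l+2),\dots$, each with multiplicity one. We call $\nu$ the
exponent. The level is defined by the following table, which also records
the infinitesimal character as a multiset.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & \delta(\sgn,\nu) & \delta(\triv,\nu) & \delta(l,\nu)\\ \hline
\text{level} & 0 & 1 & l\\
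\text{infinitesimal character} & \{\nu\} & \{\nu\} &
\{\nu-\tfrac{l-1}2,\ \nu+\tfrac{l-1}2\}
\end{array}
\]

Let $\delta_a$ be a relative discrete series of $\GL(n_a,\R)$ of level
$l_a$ and exponent $\nu_a$, for $1\leq a\leq r$, with $\sum n_a=n$. Write
$\delta_1\times\dots\times\delta_r$ for the Harish-Chandra module obtained
by normalized induction from the block upper triangular subgroup. It has
finite length, and its infinitesimal character is the union, with
multiplicities, of those of the $\delta_a$.

Let $\PR_n$ be the set of all such multisets
$\gamma=\{\delta_1,\dots,\delta_r\}$, and put $\lev(\gamma)=\sum l_a$.
Number the elements of $\gamma$ so that
$\mathrm{Re}\,\nu_1\geq\dots\geq\mathrm{Re}\,\nu_r$, and set
\[
\std_\R(\gamma)=\delta_1\times\dots\times\delta_r,\qquad
\rev_\R(\gamma)=\delta_r\times\dots\times\delta_1.
\]
(In \cite[(2.3)]{CT} the exponents are divided by $n_a$. That is the form
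the condition takes for exponents of central characters; ours are exponents
of $|\det|$.)

\begin{theorem}[Langlands]
\label{t:real}
The module $\std_\R(\gamma)$ has a unique irreducible quotient
$\irr_\R(\gamma)$, and this quotient embeds in $\rev_\R(\gamma)$. The map
$\gamma\mapsto\irr_\R(\gamma)$ is a bijection from $\PR_n$ to the
isomorphism classes of irreducible Harish-Chandra modules for $\GL(n,\R)$.
\end{theorem}

See \cite{La}, \cite[Chapter IV]{BW}, and, for $\GL(n,\R)$, \cite{Kn}. The
embedding expresses Langlands' construction of $\irr_\R(\gamma)$ as the
image of the standard intertwining operator. The level of $\irr_\R(\gamma)$
is by definition $\lev(\gamma)$.

\subsection{Parameters for $\bbH_k$}
\label{ssec:hecke}
Let $s_1,\dots,s_{k-1}$ be the simple transpositions in $S_k$. As a vector
space, $\bbH_k$ is the tensor product of its subalgebras $\C[S_k]$ and
$\C[\epsilon_1,\dots,\epsilon_k]$. The relations between them are
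\[
s_p\epsilon_p-\epsilon_{p+1}s_p=1,\qquad
s_p\epsilon_q=\epsilon_qs_p\quad(q\neq p,p+1).
\]
In particular $\bbH_0=\C$. The center consists of the symmetric polynomials
in the $\epsilon_p$, so a central character is a multiset of $k$ complex
numbers. If $M_a$ is an $\bbH_{l_a}$-module and $\sum l_a=k$, put
\[
M_1\times\dots\times M_r=
\bbH_k\otimes_{\bbH_{l_1}\otimes\dots\otimes\bbH_{l_r}}
(M_1\boxtimes\dots\boxtimes M_r).
\]
The Steinberg module $\St(l,\nu)$ is the character of $\bbH_l$ given by
\[
s_p\mapsto-1,\qquad \epsilon_p\mapsto\nu-\tfrac{l+1}2+p.
\]
Its central character is the segment
$\{\nu-\frac{l-1}2,\nu-\frac{l-3}2,\dots,\nu+\frac{l-1}2\}$. A factor
$\St(0,\nu)=\C$ has no effect on a product. The product
$\St(l_1,\nu_1)\times\dots\times\St(l_r,\nu_r)$ has dimension
$k!/\prod l_a!$, and its central character is the union of the segments.

Let $\PH_k$ be the set of multisets
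$\frm=\{(l_1,\nu_1),\dots,(l_r,\nu_r)\}$ with $l_a\geq1$ and $\sum l_a=k$.
Again number the elements so that
$\mathrm{Re}\,\nu_1\geq\dots\geq\mathrm{Re}\,\nu_r$, and set
\begin{align*}
\std_\bbH(\frm)&=\St(l_1,\nu_1)\times\dots\times\St(l_r,\nu_r),\\
\rev_\bbH(\frm)&=\St(l_r,\nu_r)\times\dots\times\St(l_1,\nu_1).
\end{align*}

\begin{theorem}[Zelevinsky, Rogawski]
\label{t:hecke}
The module $\std_\bbH(\frm)$ has a unique irreducible quotient
$\irr_\bbH(\frm)$. This quotient occurs once in a composition series of
$\std_\bbH(\frm)$, and it is the unique irreducible submodule of
$\rev_\bbH(\frm)$. The map $\frm\mapsto\irr_\bbH(\frm)$ is a bijection from
$\PH_k$ to the isomorphism classes of irreducible $\bbH_k$-modules.
\end{theorem}

The original sources are \cite[Theorems 6.1 and 7.1]{Ze} and
\cite[Section 5]{Ro}. For $\bbH_k$, see \cite{Ev}, \cite[Section 2.4]{CW},
and \cite[Section 2.3]{Su} (where $s_p$ is replaced by $-s_p$). The
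statement about $\rev_\bbH(\frm)$ is dual to the one about quotients: the
duality defined by the anti-involution fixing all $s_p$ and $\epsilon_p$
reverses products and fixes irreducible modules
\cite[Theorem 3.7.5, Corollary 5.3.2]{Kl}.

\subsection{Comparison of parameters}
For $\gamma\in\PR_n$ of level $k$, define
\[
\Gamma(\gamma)=\{(l_a,\nu_a)\;:\;l_a>0\}\in\PH_k.
\]
This is the map $\Gamma_{n,k}$ of \cite{CT}. It forgets exactly the
elements $\delta(\sgn,\nu)$ of $\gamma$.

\begin{lemma}
\label{l:param}
A parameter $\gamma\in\PR_n$ is determined by $\Gamma(\gamma)$ and the
infinitesimal character of $\irr_\R(\gamma)$.
\end{lemma}

\begin{proof}
The elements of positive level are read off from $\Gamma(\gamma)$. Remove
their contributions from the infinitesimal character. What is left is the
multiset of exponents of the elements $\delta(\sgn,\nu)$.
\end{proof}

\section{Images of induced modules}
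\label{s:ind}

\subsection{The action of $\bbH_k$}
Number the factors of $(X\otimes\sgn)\otimes V^{\otimes k}$ from $0$ to
$k$, and let $E^{(p)}$ denote the action of $E\in\gl(n,\C)$ on the $p$th
factor. With $E_{ij}$ the matrix units, put
\[
\Omega_{qp}=\sum_{i,j}E_{ij}^{(q)}E_{ji}^{(p)}\qquad(q\neq p).
\]
This operator is independent of the basis of $V$ and commutes with $O(n)$.
For $p,q\geq1$ it interchanges two copies of $V$. The action of $\bbH_k$
which defines $F_{n,k}$ is that of \cite{AS}:
\begin{equation}
\label{e:action}
s_p\mapsto-\Omega_{p,p+1},\qquad
\epsilon_p\mapsto\frac{n-1}2+\Omega_{0p}+\sum_{1\leq q<p}\Omega_{qp}.
\end{equation}
The functor is exact because $O(n)$ is compact.

\begin{theorem}
\label{t:ind}
Let $I=\delta_1\times\dots\times\delta_r$ be as in Section
\ref{ssec:real}, with the factors in any order. If $k<\sum l_a$, then
$F_{n,k}(I)=0$. If $k=\sum l_a$, then
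\[
F_{n,k}(I)\simeq\St(l_1,\nu_1)\times\dots\times\St(l_r,\nu_r).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{t:ind}}
We treat a single factor first, and then reduce to that case.

\begin{lemma}
\label{l:one}
Let $\delta$ be a relative discrete series of $\GL(n,\R)$, $n\leq2$, of
level $l$ and exponent $\nu$. Then $F_{n,k}(\delta)=0$ for $k<l$, and
$F_{n,l}(\delta)\simeq\St(l,\nu)$.
\end{lemma}

\begin{proof}
For $n=1$ this holds because $O(1)$ acts on $V$ by $\sgn$ and
$\Omega_{01}=\nu$.

For $n=2$, take the matrix units with respect to a basis $e_+,e_-$ of $V$
of $\SO(2)$-weights $1,-1$. Let $x_\pm\in\delta\otimes\sgn$ be nonzero
vectors of weights $\pm l$. The weights of $V^{\otimes k}$ lie in $[-k,k]$.
So there are no $\SO(2)$-invariants for $k<l$, and for $k=l$ they are
spanned by $y=x_+\otimes e_-^{\otimes l}$ and $x_-\otimes e_+^{\otimes l}$.
A reflection $t\in O(2)$ interchanges these two lines, so $F_{2,l}(\delta)$
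is the line through $y+ty$.

We have $E_{-+}x_+=0$, since $l-2$ is not a weight of $\delta$. The
elements $E_{++}+E_{--}$ and $E_{++}-E_{--}$ act on $x_+$ by $2\nu$ and
$l$. Hence $\Omega_{0p}y=E_{--}^{(0)}y=(\nu-\frac l2)y$. Also
$\Omega_{qp}y=y$ for $p,q\geq1$. By \eqref{e:action}, $\bbH_l$ acts on $y$,
and therefore on $y+ty$, by $\St(l,\nu)$.
\end{proof}

Now let $I$ be arbitrary. Let $P=LN$ be the inducing subgroup, $\frn$ the
complexified Lie algebra of $N$, and $V=V_1\oplus\dots\oplus V_r$ the
decomposition into blocks. Put $n_{<a}=\sum_{b<a}n_b$ and
$n_{>a}=\sum_{b>a}n_b$. We have
\[
I\otimes\sgn\simeq\Ind_P^{\GL(n,\R)}(\sigma),\qquad
\sigma=(\delta_1\otimes\sgn)\boxtimes\dots\boxtimes(\delta_r\otimes\sgn),
\]
realized in $\sigma$-valued functions under right translation. Evaluation
at the identity gives a map
\[
\ev:(I\otimes\sgn)\otimes V^{\otimes k}\longrightarrow
\sigma\otimes V^{\otimes k}
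\]
which commutes with all operators on $V^{\otimes k}$. By the definition of
normalized induction,
\begin{equation}
\label{e:ev}
\ev\circ E^{(0)}=
\begin{cases}
0,&E\in\frn,\\
\bigl(E^{(0)}+\frac12(n_{>a}-n_{<a})\,\tr(E)\bigr)\circ\ev,&E\in\gl(V_a).
\end{cases}
\end{equation}

\medskip
\noindent\emph{The action of $S_k$.}
For a word $\mathbf a=(a_1,\dots,a_k)$ in the letters $1,\dots,r$, put
$T_{\mathbf a}=\sigma\otimes V_{a_1}\otimes\dots\otimes V_{a_k}$, and let
$k_a$ be the number of occurrences of the letter $a$. Then
$\sigma\otimes V^{\otimes k}=\bigoplus T_{\mathbf a}$. By Frobenius
reciprocity, $\ev$ restricts to an $S_k$-equivariant isomorphism
\begin{equation}
\label{e:frob}
F_{n,k}(I)\simeq\bigoplus_{\mathbf a}T_{\mathbf a}^{L\cap O(n)},
\qquad\text{where}\quad
T_{\mathbf a}^{L\cap O(n)}\simeq\bigotimes_{a=1}^rF_{n_a,k_a}(\delta_a).
\end{equation}
By Lemma \ref{l:one}, a summand vanishes unless $k_a\geq l_a$ for all $a$.
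This proves the first assertion of the theorem.

Assume from now on that $k=\sum l_a$. Call a word \emph{admissible} if
$k_a=l_a$ for all $a$. The nonzero summands in \eqref{e:frob} are lines
indexed by the admissible words, and $S_k$ permutes them transitively. Let
$\mathbf a$ be the weakly increasing admissible word, let $v$ span its
line, and let $f\in F_{n,k}(I)$ satisfy $\ev(f)=v$. Then $F_{n,k}(I)$ is
generated by $f$ and has dimension $k!/\prod l_a!$. So it suffices to show
that $\bbH_{l_1}\otimes\dots\otimes\bbH_{l_r}$ acts on $f$ by
$\St(l_1,\nu_1)\boxtimes\dots\boxtimes\St(l_r,\nu_r)$. Indeed, the product
of the Steinberg modules then maps onto $F_{n,k}(I)$, and the dimensions
agree. Lemma \ref{l:one} already gives $s_pf=-f$ whenever $a_p=a_{p+1}$.

\medskip
\noindent\emph{The action of $\epsilon_p$.}
Fix $p$ and put $a=a_p$. Write $i\succ j$ if the $i$th standard basis
vector of $V$ lies in a later block than the $j$th. In that case
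$E_{ji}\in\frn$, and the diagonal action of
$E_{ij}-E_{ji}\in\mathfrak{so}(n)$ kills $f$. Thus
\[
\ev\bigl(E_{ij}^{(0)}f\bigr)=\ev\bigl((E_{ij}-E_{ji})^{(0)}f\bigr)
=\sum_{q=1}^k(E_{ji}-E_{ij})^{(q)}v\qquad(i\succ j).
\]
Let $\Omega^a_{0p}$ be the analogue of $\Omega_{0p}$ for $\gl(V_a)$. Using
\eqref{e:ev} for the remaining matrix units, we get
\begin{equation}
\label{e:omega}
\begin{split}
\ev(\Omega_{0p}f)={}&\Bigl(\Omega^a_{0p}+\frac{n_{>a}-n_{<a}}2\Bigr)v\\
&-\sum_{q=1}^k\sum_{i\succ j}E_{ji}^{(p)}E_{ij}^{(q)}v
+\sum_{q=1}^k\sum_{i\succ j}E_{ji}^{(p)}E_{ji}^{(q)}v.
\end{split}
\end{equation}
In the first double sum, $q=p$ contributes
$\sum_{i\succ j}E_{jj}^{(p)}v=n_{>a}v$. An index $q\neq p$ contributes
$\Omega_{qp}v$ if $a_q<a$, and zero otherwise. Each nonzero term of the
second double sum lowers the sum of the letters of the word, so it lies in
some $T_{\mathbf b}$ with $\mathbf b$ not admissible. Everything else in
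\eqref{e:omega}, including the left side, lies in the sum of the
$T_{\mathbf b}$ with $\mathbf b$ admissible. Hence the second double sum is
zero, and
\[
\ev(\Omega_{0p}f)=\Bigl(\Omega^a_{0p}-\frac{n-n_a}2
-\sum_{q\,:\,a_q<a}\Omega_{qp}\Bigr)v.
\]
Substitute this in \eqref{e:action}. Since $\mathbf a$ is weakly
increasing, the result is
\[
\ev(\epsilon_pf)=\Bigl(\frac{n_a-1}2+\Omega^a_{0p}
+\sum_{q<p,\ a_q=a}\Omega_{qp}\Bigr)v.
\]
The operator on the right is \eqref{e:action} for $\GL(n_a,\R)$, acting on
the factor $F_{n_a,l_a}(\delta_a)$ in \eqref{e:frob}. That factor is
$\St(l_a,\nu_a)$ by Lemma \ref{l:one}. Since $\ev$ is injective on
$F_{n,k}(I)$, it follows that $\epsilon_p$ acts on $f$ by the required
scalar. \qed

\section{Images of irreducible modules}
\label{s:irr}

The precise form of Theorem \ref{t:intro}(1) is the following.

\begin{theorem}
\label{t:irr}
For $\gamma\in\PR_n$ and $0\leq k\leq\lev(\gamma)$,
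\[
F_{n,k}(\irr_\R(\gamma))\simeq
\begin{cases}
0,&k<\lev(\gamma),\\
\irr_\bbH(\Gamma(\gamma)),&k=\lev(\gamma).
\end{cases}
\]
\end{theorem}

\noindent We first show that only two outcomes are possible when
$k=\lev(\gamma)$.

\begin{lemma}
\label{l:two}
If $k=\lev(\gamma)$, then $F_{n,k}(\irr_\R(\gamma))$ is zero or isomorphic
to $\irr_\bbH(\Gamma(\gamma))$.
\end{lemma}

\begin{proof}
Put $M=F_{n,k}(\irr_\R(\gamma))$ and $\frm=\Gamma(\gamma)$. Apply $F_{n,k}$
to $\std_\R(\gamma)\twoheadrightarrow\irr_\R(\gamma)\hookrightarrow
\rev_\R(\gamma)$. By exactness and Theorem \ref{t:ind}, we obtain
\[
\std_\bbH(\frm)\twoheadrightarrow M\hookrightarrow\rev_\bbH(\frm).
\]
Suppose $M\neq0$. By Theorem \ref{t:hecke}, $M$ has a submodule
$J\simeq\irr_\bbH(\frm)$. If $M/J$ were nonzero, then as a quotient of
$\std_\bbH(\frm)$ it would map onto $\irr_\bbH(\frm)$. That module would
then occur twice in $\std_\bbH(\frm)$, which is impossible. So $M=J$.
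\end{proof}

\begin{proof}[Proof of Theorem \ref{t:irr}]
If $k<\lev(\gamma)$, then $F_{n,k}$ kills $\std_\R(\gamma)$ by Theorem
\ref{t:ind}, and so it kills $\irr_\R(\gamma)$.

We prove the case $k=\lev(\gamma)$ by induction on $k$. By Theorem
\ref{t:ind}, $\irr_\bbH(\Gamma(\gamma))$ is a composition factor of
$F_{n,k}(\std_\R(\gamma))$. By exactness it is a composition factor of
$F_{n,k}(\irr_\R(\eta))$ for some composition factor $\irr_\R(\eta)$ of
$\std_\R(\gamma)$. Put $j=\lev(\eta)$. The previous paragraph gives
$j\leq k$. If $j<k$, then $F_{n,j}(\irr_\R(\eta))$ is nonzero by induction,
although it is a subquotient of $F_{n,j}(\std_\R(\gamma))=0$. Hence $j=k$.
(For $k=0$ no inductive hypothesis is used.)

Lemma \ref{l:two} now gives
$F_{n,k}(\irr_\R(\eta))\simeq\irr_\bbH(\Gamma(\eta))$, and therefore
$\Gamma(\eta)=\Gamma(\gamma)$. Moreover $\irr_\R(\eta)$ and
$\irr_\R(\gamma)$ both have the infinitesimal character of
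$\std_\R(\gamma)$. By Lemma \ref{l:param}, $\eta=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:intro}]
Part (1) is contained in Theorem \ref{t:irr}. Part (2) follows from that
theorem and Lemma \ref{l:param}, and it gives the uniqueness in (3).

For existence, write $M=\irr_\bbH(\frm)$ and build $\gamma$ as follows. For
each $(1,\nu)\in\frm$ take $\delta(\triv,\nu)$. For each $(l,\nu)\in\frm$
with $l\geq2$ take $\delta(l,\nu)$, together with $\delta(\sgn,c)$ for each
of the $l-2$ interior points $c$ of the segment
$\{\nu-\frac{l-1}2,\dots,\nu+\frac{l-1}2\}$. Then $\gamma$ lies in $\PR_n$,
has level $n$, and satisfies $\Gamma(\gamma)=\frm$. Thus
$F_{n,n}(\irr_\R(\gamma))\simeq M$. The infinitesimal character of
$\irr_\R(\gamma)$ is the union of the segments, which is the central
character of $M$.
\end{proof}

In \cite[Corollary 4.2]{CT}, $X$ may be any irreducible subquotient of a
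standard module of level at least $n$. The first part of the next result
(compare \cite[Proposition 3.3]{CT}) shows that Theorem \ref{t:irr} covers
all such $X$. The second describes the modules in Theorem \ref{t:intro}(3)
without reference to the functor.

\begin{corollary}
\label{c:sph}
\begin{enumerate}
\item Every composition factor of $\delta_1\times\dots\times\delta_r$ has
level at least $\sum l_a$.
\item The functor $F_{n,n}$ gives a bijection from the irreducible modules
of level $n$ which occur in some spherical principal series
$I(\lambda)=\delta(\triv,\lambda_1)\times\dots\times\delta(\triv,\lambda_n)$
to the irreducible $\bbH_n$-modules.
\end{enumerate}
\end{corollary}

\begin{proof}
For $j<\sum l_a$, the functor $F_{n,j}$ kills the product but kills no
irreducible module of level $j$. This proves (1).

By Theorem \ref{t:ind},
$F_{n,n}(I(\lambda))\simeq
\bbH_n\otimes_{\C[\epsilon_1,\dots,\epsilon_n]}\C_\lambda$, whose central
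character is the infinitesimal character of $I(\lambda)$. So the map in (2)
is injective by Theorem \ref{t:intro}(3). If $M$ is irreducible and
$\lambda$ is a joint eigenvalue of the $\epsilon_p$ on $M$, then $M$ is a
quotient of $F_{n,n}(I(\lambda))$. It therefore occurs in $F_{n,n}(X)$ for
a composition factor $X$ of $I(\lambda)$. By (1) and Theorem \ref{t:irr},
$X$ has level $n$ and $F_{n,n}(X)\simeq M$.
\end{proof}

\begin{example}
\label{ex:fiber}
Let $n\geq3$. For any $c_1,\dots,c_{n-2}\in\C$, the parameter
\[
\gamma=\{\delta(n,0),\ \delta(\sgn,c_1),\dots,\delta(\sgn,c_{n-2})\}
\in\PR_n
\]
has level $n$, and $F_{n,n}(\irr_\R(\gamma))\simeq\St(n,0)$ by Theorem
\ref{t:irr}. So the condition on characters in Theorem \ref{t:intro}(3)
cannot be dropped. More generally, the irreducible modules of level $n$
with image $\irr_\bbH(\frm)$ correspond to the multisets of
$\sum_{(l,\nu)\in\frm}\max(l-2,0)$ complex numbers, namely the exponents
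forgotten by $\Gamma$. For $n\leq2$ this sum is always zero, and the
bijection holds with no condition on characters.
\end{example}

\end{document}
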